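# The Brezis–Ignat problem on recognizing constant functions: the locally integrable case and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and vanish only at $0$. Brezis asked when finiteness of
$$\iint\omega\Big(\frac{|u(x)-u(y)|}{|x-y|}\Big)\frac{dx\,dy}{|x-y|^N}$$
forces $u$ to be constant. Ignat showed that $\int_1^\infty\omega(t)t^{-2}dt=\infty$ is necessary and asked whether it is sufficient. Gobbino and Picenni found a non-integrable counterexample and left the question open for integrable functions, and even for bounded ones. We prove that Ignat's condition is sufficient for every locally integrable function. We also prove that it is sufficient for every measurable function if $\omega(t)\ge c\sqrt t$ for large $t$. Both the class $L^1$ and the growth $\sqrt t$ are optimal. The proof rests on a Bourgain–Brezis–Mironescu theorem, with sharp constant, for Orlicz-type modulars that need not be convex or monotone.

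## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be open and nonempty. For measurable $u:\Omega\to\mathbb R$ and Borel $\omega:[0,\infty)\to[0,\infty)$, set
$$
Q_u(x,y)=\frac{|u(x)-u(y)|}{|x-y|},\qquad
\Phi_\omega(u;\Omega)=\iint_{\Omega\times\Omega}\omega\big(Q_u(x,y)\big)\,\frac{dx\,dy}{|x-y|^N}.
$$
Let $\mathcal W$ be the class of continuous $\omega$ with $\omega(0)=0$ and $\omega>0$ on $(0,\infty)$. Throughout, "constant" means constant almost everywhere.

### Previous results

Suppose $\Omega$ is connected. As a consequence of the Bourgain–Brezis–Mironescu (BBM) formula [2], Brezis [3] proved that
$$
\Phi_\omega(u;\Omega)<\infty\quad\Longrightarrow\quad u\text{ is constant}\tag{R}
$$
when $\omega(t)=t^p$, $p\ge1$. He asked for which other $\omega$ this holds.

Ignat [7] showed that, on bounded domains, a necessary condition on $\omega\in\mathcal W$ is
$$
\int_1^\infty\frac{\omega(t)}{t^2}\,dt=\infty. \tag{I}
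$$
He asked whether (I) is sufficient [7, Open Question 1]. He proved (R) for all $\omega\in\mathcal W$ when $u\in W^{1,1}$, and for all measurable $u$ when $\liminf_{t\to\infty}\omega(t)/t>0$.

The best results known to us are those of Gobbino and Picenni [6]. For $\omega\in\mathcal W$ satisfying (I), they proved (R) in each of these cases:

- $u$ is bounded and approximately differentiable almost everywhere;
- $u$ has bounded variation;
- $u$ is bounded and $\liminf_{t\to\infty}\omega(t)>0$;
- $u$ is measurable and $\omega$ is nondecreasing.

They also showed that (I) does not imply (R) for all measurable $u$. In their counterexample $u$ belongs to no $L^p$ with $p>0$, and $\omega$ grows faster than every power of $\log t$.

Their summary [6, Table 1] has three open entries: $u\in L^\infty$; $u\in L^1$; and $u\in L^1$ with $\liminf_{t\to\infty}\omega(t)>0$.

### New results

Our first theorem settles all three cases.

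**Theorem 1.** *Let $\Omega$ be connected and let $\omega\in\mathcal W$ satisfy (I). Then (R) holds for every $u\in L^1_{\rm loc}(\Omega)$.*

Thus, on a bounded domain, (I) is necessary and sufficient for (R) to hold on $L^1_{\rm loc}$. For functions that are only measurable, we lower Ignat's linear growth hypothesis to square-root growth.

**Theorem 2.** *Let $\Omega$ be connected and let $\omega\in\mathcal W$ satisfy (I) and $\liminf_{t\to\infty}\omega(t)/\sqrt t>0$. Then (R) holds for every measurable $u$.*

Both theorems are sharp, and one example shows this for both at once.

**Theorem 3.** *Let $\Omega$ be bounded. Let $\omega_0\in\mathcal W$ and $\Theta:[0,\infty)\to[0,\infty)$ satisfy*
$$\lim_{t\to\infty}\frac{\omega_0(t)}{\sqrt t}=0,\qquad \liminf_{t\to\infty}\frac{\Theta(t)}{t}=0 .$$
*Then there are $\omega\in\mathcal W$ satisfying (I) and $\omega\ge\omega_0$, and a nonconstant measurable $u\ge0$, such that $\int_\Omega\Theta(u)\,dx<\infty$ and $\Phi_\omega(u;\Omega)<\infty$.*

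On a bounded domain we therefore have two exact thresholds:

- Ignat's question has a positive answer in the class $\{u:\int_\Omega\Theta(|u|)<\infty\}$, with $\Theta$ Borel, if and only if $\liminf_{t\to\infty}\Theta(t)/t>0$. For $L^p$ this means $p\ge1$.
- It has a positive answer for all measurable functions under the hypothesis $\liminf_{t\to\infty}\omega(t)/t^\theta>0$ if and only if $\theta\ge1/2$.

We do not characterize the $\omega$ for which (R) holds when neither $u$ nor $\omega$ is restricted.

Theorem 1 follows from a limit theorem. Call a Borel function $\omega:[0,\infty)\to[0,\infty)$ a *gauge* if $\omega(0)=0$ and $\omega$ has positive infimum on each compact subset of $(0,\infty)$. Write $|Du|(\Omega)\in[0,\infty]$ for the total variation of $u$, and put $K_N=\int_{S^{N-1}}|\sigma_1|\,d\sigma$, so that $K_1=2$.

**Theorem 4.** *Let $(\omega_k)$ be a sequence of gauges.*

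*(a) Suppose that $\liminf_{k}\int_T^\infty\omega_k(t)t^{-2}dt\ge1$ for every $T>0$. If $u_k\to u$ in $L^1_{\rm loc}(\Omega)$, then*
$$\liminf_{k\to\infty}\Phi_{\omega_k}(u_k;\Omega)\ge K_N|Du|(\Omega).$$

*(b) Suppose that $\lim_{k}\int_T^\infty\omega_k(t)t^{-2}dt=1$ for every $T>0$, and that $\Omega$ is bounded and Lipschitz. Then $\Phi_{\omega_k}(\cdot\,;\Omega)$ $\Gamma$-converges in $L^1(\Omega)$ to $u\mapsto K_N|Du|(\Omega)$.*

Part (b) applies, for instance, to $(1-\theta)t^\theta$ as $\theta\uparrow1$. It also applies to gauges whose weight is concentrated on arbitrarily thin sets.

### Method

Fernández Bonder and Salort [5] introduced the fractional Orlicz modulars
$$\iint G\Big(\frac{|u(x)-u(y)|}{|x-y|^s}\Big)\frac{dx\,dy}{|x-y|^N}.$$
Their key idea is that, when the nonlinearity acts on the quotient and the measure is $|x-y|^{-N}dx\,dy$, the BBM limit and $\Gamma$-convergence survive without homogeneity. Brezis's functional is this modular at $s=1$. Theorem 4 mirrors their limit theorems at that endpoint, letting the nonlinearity vary instead of $s$.

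The lower bound in [5] uses convexity, through the fact that mollification decreases the modular. Ours rests on Proposition 6, which bounds from below the distribution of the difference quotients and so applies to every nonlinearity.

Its proof counts pairs of points of the graph that lie near a common steep line. The use of steep lines, and inequality (2) below, come from [6], where the slope is fixed and approximate differentiability is needed. We thicken the lines and average over the slope, as in Kaufman's proof of the projection theorem [8] and the conical energy identity of Chang and Tolsa [4]. This needs no differentiability. A test function then removes the need for boundedness and produces the total variation.

### Notation

We use Borel representatives of measurable functions, write $|E|$ for Lebesgue measure, and put $a_\pm=\max\{\pm a,0\}$. For $\sigma\in S^{N-1}$ and $z\in\sigma^\perp$, let
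$$\Omega_{\sigma,z}=\{a\in\mathbb R:z+a\sigma\in\Omega\},\qquad u_{\sigma,z}(a)=u(z+a\sigma).$$
Polar coordinates and Tonelli's theorem give, for every Borel $\omega\ge0$,
$$
\Phi_\omega(u;\Omega)=\frac12\int_{S^{N-1}}\int_{\sigma^\perp}\Phi_\omega(u_{\sigma,z};\Omega_{\sigma,z})\,dz\,d\sigma. \tag{1}
$$
The functional on the right is the one-dimensional one.

## 2. The distribution of slopes

**Lemma 5.** *Let $E_1,\dots,E_n\subset\mathbb R$ have finite measure, let $\delta,\eta>0$, and put*
$$
r_j=\frac{|E_j|}{\delta},\qquad P_j=\frac1{\delta^2}\big|\{(x,y)\in E_j\times E_j:|x-y|\ge(1+\eta)\delta\}\big|.
$$
*Then*
$$
2\Big(\sum_j r_j-1-2\eta\Big)_+\le\sum_{i\ne j}r_ir_j+\frac1{2\eta}\sum_jP_j .
$$

*Proof.* Put $\ell=(1+\eta)\delta$ and $b=1+2\eta$. The function $F(x)=|E_j\cap(-\infty,x]|$ is $1$-Lipschitz, and $F'=\mathbf 1_{E_j}$ almost everywhere. Hence
$$
\delta^2P_j=2\int_{E_j}F(x-\ell)\,dx\ge2\int_{\mathbb R}(F-\ell)_+F'\,dx=(|E_j|-\ell)_+^2 .
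$$
Since $a^2\ge4\eta(a-\eta)$ for all real $a$, it follows that $P_j\ge4\eta(r_j-b)_+$.

Next, for $a_1,\dots,a_n\in[0,1]$,
$$
\sum_ja_j-1\le\sum_{i<j}a_ia_j. \tag{2}
$$
Indeed, both sides are affine in each variable, so it suffices to check the vertices of the cube. There (2) says that $m-1\le m(m-1)/2$ for an integer $m\ge0$.

Apply (2) with $a_j=\min\{r_j,b\}/b$. We get
$$
\sum_jr_j-b=b\Big(\sum_ja_j-1\Big)+\sum_j(r_j-b)_+\le\frac1b\sum_{i<j}r_ir_j+\frac1{4\eta}\sum_jP_j.
$$
The right side is nonnegative and $b\ge1$, so the lemma follows. ∎

Let $I$ be a bounded interval and $u:I\to\mathbb R$ a Borel function. Define the signed slope $q$, and a measure $\mu_u$ on $(0,\infty)$, by
$$
q(x,y)=\frac{u(x)-u(y)}{x-y},\qquad \mu_u(A)=\iint_{I\times I}\mathbf 1_A(q(x,y))\,\frac{dx\,dy}{|x-y|}.
$$

**Proposition 6.** *Assume that $\mu_u$ is finite on compact subsets of $(0,\infty)$. Let $\varphi\in C_c(\mathbb R)$ with $0\le\varphi\le1$, and put*
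$$
D(t)=\int_I\varphi\Big(x-\frac{u(x)}t\Big)dx-\int_{\mathbb R}\varphi(x)\,dx,\qquad t>0.
$$
*Then, for every Borel function $g:(0,\infty)\to[0,\infty)$,*
$$
\int g\,d\mu_u\ge2\int_0^\infty g(t)\,D(t)_+\,\frac{dt}t .
$$

*Proof.* Fix a continuous $\psi\ge0$ on $\mathbb R$, supported in $[\alpha,\beta]\subset(0,\infty)$. Fix $\eta>0$ and put $\kappa=1+\eta$. Divide $I$ into $n$ intervals $I_1,\dots,I_n$ of equal length, and let $\Delta_n=\bigcup_jI_j\times I_j$.

Write $h=|x-y|$ and $T_t(x)=x-u(x)/t$. Then
$$
|T_t(x)-T_t(y)|=h\,|1-q(x,y)/t|. \tag{3}
$$

*Step 1: counting pairs.* For $\delta,t>0$ and $z\in\mathbb R$, let
$$
E_j(t,z)=\{x\in I_j:z\le T_t(x)<z+\delta\},\qquad r(t,z)=\frac1\delta\sum_j|E_j(t,z)|.
$$
Let $m$ be the modulus of continuity of $\varphi$. By Tonelli's theorem,
$$
\int_{\mathbb R}\varphi(z)r(t,z)\,dz=\int_I\frac1\delta\int_{T_t(x)-\delta}^{T_t(x)}\varphi(z)\,dz\,dx\ge\int_I\varphi(T_t(x))\,dx-|I|m(\delta).
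$$
Since $0\le\varphi\le1$, this gives
$$
D(t)-2\eta\|\varphi\|_1-|I|m(\delta)\le\int_{\mathbb R}\big(r(t,z)-1-2\eta\big)_+dz. \tag{4}
$$

For fixed $x,y,t$, the set of $z$ such that both $T_t(x)$ and $T_t(y)$ lie in $[z,z+\delta)$ has measure $(\delta-|T_t(x)-T_t(y)|)_+$. Apply Lemma 5 to the sets $E_j(t,z)$ and integrate against $dz\,\psi(t)\,dt/t$. By (3) and (4),
$$
2\int_0^\infty\big(D(t)-2\eta\|\varphi\|_1-|I|m(\delta)\big)\psi(t)\frac{dt}t
\le\iint_{I^2\setminus\Delta_n}H_\delta+\frac1{2\eta}\iint_{\Delta_n\cap\{h\ge\kappa\delta\}}H_\delta, \tag{5}
$$
where
$$
H_\delta(x,y)=\frac1{\delta^2}\int_0^\infty\big(\delta-h|1-q/t|\big)_+\,\psi(t)\,\frac{dt}t .
$$

*Step 2: the limit $\delta\to0$.* We always have $H_\delta\le\delta^{-1}\int\psi\,dt/t$. A pair outside $\Delta_n$ straddles a division point, so $\{h<\kappa\delta\}\setminus\Delta_n$ has area at most $n\kappa^2\delta^2$. The contribution of this set to (5) tends to zero.

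All other pairs in (5) satisfy $h\ge\kappa\delta$. For such a pair, $H_\delta\neq0$ requires $|1-q/t|<1/\kappa$ for some $t\in[\alpha,\beta]$. Then $q$ lies in the compact set
$$
C=[\alpha(1-1/\kappa),\ \beta(1+1/\kappa)]\subset(0,\infty).
$$
For $q>0$ and $h\ge\kappa\delta$, the substitution $1-q/t=\delta v/h$ gives
$$
H_\delta(x,y)=\frac1h\int_{-1}^1(1-|v|)\,\psi\Big(\frac q{1-\delta v/h}\Big)\frac{dv}{1-\delta v/h}.
$$
Here $1-\delta v/h\ge\eta/\kappa$. Therefore
$$
\mathbf 1_{\{h\ge\kappa\delta\}}H_\delta\le\frac\kappa\eta\|\psi\|_\infty\frac{\mathbf 1_C(q)}h,
\qquad
\lim_{\delta\to0}\mathbf 1_{\{h\ge\kappa\delta\}}H_\delta=\frac{\psi(q)}h\quad(x\ne y).
$$
The majorant is integrable on $I^2$ because $\mu_u(C)<\infty$. Dominated convergence in (5) yields
$$
2\int_0^\infty\big(D(t)-2\eta\|\varphi\|_1\big)\psi(t)\frac{dt}t\le\int\psi\,d\mu_u+\frac1{2\eta}\iint_{\Delta_n}\frac{\psi(q)}h\,dx\,dy .
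$$

*Step 3: conclusion.* The function $\psi(q)/h$ is integrable and $|\Delta_n|=|I|^2/n$. So the last term vanishes as $n\to\infty$. Letting $\eta\to0$ afterwards, we obtain
$$
2\int_0^\infty\psi(t)D(t)\frac{dt}t\le\int\psi\,d\mu_u\qquad\text{for all }0\le\psi\in C_c(0,\infty).
$$
The function $D$ is continuous and $\mu_u$ is a Radon measure. Hence $\mu_u(A)\ge2\int_AD\,dt/t$ for every Borel set $A\Subset(0,\infty)$. Applying this to $A\cap\{D>0\}$ gives $\mu_u(A)\ge2\int_AD_+\,dt/t$. The proposition follows by monotone convergence. ∎

## 3. Proofs of Theorem 4(a) and Theorem 1

### Theorem 4(a) in dimension one

Let $I\Subset\Omega$ be an open interval, and let $\zeta\in C_c^1(I)$ with $|\zeta|\le1$, extended by zero to $\mathbb R$. We claim that
$$
\liminf_k\Phi_{\omega_k}(u_k;I)\ge2L,\qquad\text{where }L=-\int_Iu\,\zeta'\,dx. \tag{6}
$$
We may assume $L>0$. For $v\in L^1(I)$ and $t>0$, define
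$$
B(v,t)=t\int_I\Big[\zeta_+\Big(x-\frac{v(x)}t\Big)-\zeta_+(x)+\zeta_-\Big(x+\frac{v(x)}t\Big)-\zeta_-(x)\Big]dx .
$$

For any gauge $\omega$,
$$\Phi_\omega(v;I)=\int\omega\,d\mu_v+\int\omega\,d\mu_{-v}.$$
If this is finite, then $\mu_v$ and $\mu_{-v}$ are finite on compact subsets of $(0,\infty)$. Apply Proposition 6 to $v$ with $\varphi=\zeta_+$, and to $-v$ with $\varphi=\zeta_-$. Adding the results and using $a_++b_+\ge(a+b)_+$, we get
$$
\Phi_\omega(v;I)\ge2\int_0^\infty B(v,t)_+\,\frac{\omega(t)}{t^2}\,dt. \tag{7}
$$
This also holds, trivially, when $\Phi_\omega(v;I)=\infty$.

The functions $\zeta_\pm$ are Lipschitz with constant at most $\|\zeta'\|_\infty$. Hence
$$
\sup_{t>0}|B(u_k,t)-B(u,t)|\le2\|\zeta'\|_\infty\|u_k-u\|_{L^1(I)}\longrightarrow0 .
$$
They are also differentiable at almost every $x$. Dominated convergence, with majorant $2\|\zeta'\|_\infty|u|$, gives
$$
\lim_{t\to\infty}B(u,t)=\int_I\big(-(\zeta_+)'+(\zeta_-)'\big)u\,dx=L .
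$$
So, given $0<L'<L$, there are $T$ and $k_0$ such that $B(u_k,t)\ge L'$ for all $t\ge T$ and $k\ge k_0$. By (7),
$$
\liminf_k\Phi_{\omega_k}(u_k;I)\ge2L'\liminf_k\int_T^\infty\frac{\omega_k(t)}{t^2}\,dt\ge2L'.
$$
This proves (6).

Now let $\zeta\in C_c^1(\Omega)$ with $|\zeta|\le1$. Its support is covered by finitely many disjoint open intervals $I\Subset\Omega$. Sum (6) over these intervals and take the supremum over $\zeta$. The result is $\liminf_k\Phi_{\omega_k}(u_k;\Omega)\ge2|Du|(\Omega)$.

### Theorem 4(a) in higher dimensions

We use the slicing formula for the variation [1, Theorem 3.103]. For $u\in L^1_{\rm loc}(\Omega)$ and $\sigma\in S^{N-1}$,
$$
|D_\sigma u|(\Omega)=\int_{\sigma^\perp}|Du_{\sigma,z}|(\Omega_{\sigma,z})\,dz, \tag{8}
$$
where the left side is $\infty$ if the distribution $D_\sigma u$ is not a finite measure.

We may assume that the lower limit in (a) is finite. Pass to a subsequence along which it is a limit and $\sum_k\|u_k-u\|_{L^1(V)}<\infty$ for every $V\Subset\Omega$. By Fubini's theorem, for every $\sigma$ and almost every $z$, the slices of $u_k$ converge to $u_{\sigma,z}$ in $L^1_{\rm loc}(\Omega_{\sigma,z})$.

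Formula (1), Fatou's lemma, the one-dimensional case and (8) now give
$$
\lim_k\Phi_{\omega_k}(u_k;\Omega)\ge\int_{S^{N-1}}|D_\sigma u|(\Omega)\,d\sigma .
$$
In particular $D_\sigma u$ is a finite measure for $N$ independent directions, so $Du$ is a finite measure. Write $Du=\nu|Du|$ with $|\nu|=1$. The right side equals
$$
\int_\Omega\int_{S^{N-1}}|\sigma\cdot\nu|\,d\sigma\,d|Du|=K_N|Du|(\Omega).\qquad∎
$$

### Proof of Theorem 1

Suppose $\Phi_\omega(u;\Omega)<\infty$. Take $\omega_k=\omega/k$ and $u_k=u$. By (I), $\int_T^\infty\omega_k(t)t^{-2}dt=\infty$ for all $k$ and $T$. Theorem 4(a) gives
$$
K_N|Du|(\Omega)\le\liminf_k\frac1k\Phi_\omega(u;\Omega)=0.
$$
Since $\Omega$ is connected, $u$ is constant. ∎

For completeness we recall why (I) is necessary when $d=\operatorname{diam}\Omega<\infty$. Let $u$ be the indicator of a half-space whose boundary meets $\Omega$. The set of $x\in\Omega$ with $u(x+h\sigma)\ne u(x)$ has measure at most $Ch$. Therefore
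$$\Phi_\omega(u;\Omega)\le C'\int_0^d\omega(1/h)\,dh=C'\int_{1/d}^\infty\frac{\omega(t)}{t^2}\,dt,$$
which is finite if (I) fails.

## 4. Proof of Theorem 2

In dimension one, square-root growth forces integrability.

**Lemma 7.** *Let $I$ be a bounded interval and $u:I\to\mathbb R$ measurable. Suppose that, for some $T>0$,*
$$
\mathcal E=\iint_{I^2\cap\{Q_u>T\}}\sqrt{Q_u(x,y)}\,\frac{dx\,dy}{|x-y|}<\infty.
$$
*Then $u\in L^1(I)$.*

*Proof.* Let $J$ range over the intervals obtained from $I$ by repeated bisection. Let $c_J$ be a median of $u$ on $J$, and let $d_J$ be the maximum of $|c_{J'}-c_J|$ over the two halves $J'$ of $J$.

Let $e_J$ be the part of $\mathcal E$ coming from pairs $x,y\in J$ with $|x-y|\ge|J|/8$. A given pair is counted only when $|x-y|\le|J|\le8|x-y|$, hence for at most four intervals. So $\sum_Je_J\le4\mathcal E$.

By the definition of a median, there are sets $A,B\subset J$ with $|A|\ge|J|/4$ and $|B|\ge|J|/2$ such that $|u(x)-u(y)|\ge d_J$ on $A\times B$. For each $x\in A$, the points $y\in B$ with $|x-y|\ge|J|/8$ form a set of measure at least $|J|/4$. If $d_J>T|J|$, all these pairs satisfy $Q_u\ge d_J/|J|>T$, and so
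$$
e_J\ge\frac{|J|^2}{16}\Big(\frac{d_J}{|J|}\Big)^{1/2}\frac1{|J|}=\frac{(d_J|J|)^{1/2}}{16}.
$$
In every case, then, $d_J|J|\le T|J|^2+256\,e_J^2$. Summing,
$$
\sum_Jd_J|J|\le2T|I|^2+256\,(4\mathcal E)^2<\infty .
$$

Let $u_n$ equal $c_J$ on each interval $J$ of generation $n$. Then $\sum_n\|u_{n+1}-u_n\|_1\le\sum_Jd_J|J|$, so $(u_n)$ converges in $L^1(I)$. Also $u_n(x)\to u(x)$ whenever $u$ is approximately continuous at $x$ and $x$ is not a division point, hence almost everywhere. Thus $u\in L^1(I)$. ∎

Now let $\omega$ be as in Theorem 2, suppose $\Phi_\omega(u;\Omega)<\infty$, and let $B\subset\Omega$ be a ball. By (1), $\Phi_\omega(u_{\sigma,z};B_{\sigma,z})<\infty$ for almost every $(\sigma,z)$. Each such slice is integrable by Lemma 7, and therefore constant by Theorem 1.

Apply (1) on $B$ with $\mathbf 1_{(0,\infty)}$ in place of $\omega$. It shows that $u(x)=u(y)$ for almost every $(x,y)\in B\times B$. So $u$ is constant on every ball in $\Omega$, and hence on $\Omega$. ∎

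## 5. Proof of Theorem 3

As in [6], we build a function whose difference quotients avoid a sequence of intervals. In place of the fixed Cantor set used there, we repeatedly cover each jump by a much higher plateau. Its width is inversely proportional to its height, which is what produces the thresholds $L^1$ and $\sqrt t$.

**Construction.** Let $d=\operatorname{diam}\Omega$. Choose $a$ so that the hyperplane $\{x_1=a\}$ meets $\Omega$. Put $U_0=(a,a+d)$ and $M_0=1$.

Suppose $U_{k-1}$ is a union of $2^{k-1}$ bounded open intervals with disjoint closures. For a number $M_k\ge4M_{k-1}$ to be chosen, set
$$
r_k=\frac{2dM_{k-1}}{M_k},\qquad U_k=\bigcup_{s\in\partial U_{k-1}}(s-r_k,s+r_k).
$$
For $k\ge0$ put
$$
\lambda_k=\sup_{t\ge M_k/(2d)}\frac{\omega_0(t)}{\sqrt t}<\infty.
$$

Fix a small $\varepsilon>0$. For $k\geq1$, choose $M_k$ so that the $2^k$ intervals forming $U_k$ have disjoint closures and
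$$
(1+\Theta(M_k))\,|U_k|\le\varepsilon2^{-k},\qquad 2^k\lambda_k\sqrt{M_{k-1}}\le2^{-k}. \tag{9}
$$
This is possible because $|U_k|\le2^{k+2}dM_{k-1}/M_k$, because $\Theta(t)/t\to0$ along some sequence $t\to\infty$, and because $\lambda_k\to0$ as $M_k\to\infty$.

Since $\sum|U_k|<\infty$, almost every real number lies in only finitely many $U_k$. We discard the null set of $x\in\Omega$ for which $x_1$ lies in infinitely many. Define $u(x)=M_k$ if $k$ is the last index with $x_1\in U_k$, and $u(x)=0$ if there is no such index.

If $\varepsilon$ is small, $u$ takes each of the values $0$ and $1$ on a subset of $\Omega$ of positive measure. So $u$ is not constant. By (9),
$$
\int_\Omega\Theta(u)\,dx\le(\Theta(0)+\Theta(1))|\Omega|+C\sum_{k\ge1}\Theta(M_k)|U_k|<\infty .
$$

**Gaps in the difference quotients.** Suppose $u(x)=M_k>u(y)$. Then $u(y)\le M_k/2$. Moreover $x_1\in U_k$, $y_1\notin U_k$, and neither $x_1$ nor $y_1$ lies in $U_{k+1}$.

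Some $s\in\partial U_k$ therefore lies between $x_1$ and $y_1$, and both are at distance at least $r_{k+1}$ from $s$. Hence $2r_{k+1}\le|x-y|\le d$, and
$$
\frac{M_k}{2d}\le Q_u(x,y)\le\frac{M_k}{2r_{k+1}}=\frac{M_{k+1}}{4d}. \tag{10}
$$
It follows that $Q_u$ takes no value in any of the intervals
$$G_k=\Big(\frac{M_k}{4d},\frac{M_k}{2d}\Big),\qquad k\ge1.$$

Choose $0\le\beta_k\in C_c(G_k)$ with $\int\beta_k(t)t^{-2}dt=1$, and let $\omega=\omega_0+\sum_{k\ge1}\beta_k$. The sum is locally finite. So $\omega\in\mathcal W$, $\omega\ge\omega_0$, condition (I) holds, and
$$\Phi_\omega(u;\Omega)=\Phi_{\omega_0}(u;\Omega).$$

**Finiteness of the modular.** For a pair with $u(x)=M_k>u(y)$, the lower bound in (10) gives
$$\omega_0(Q_u(x,y))\le\lambda_k\sqrt{M_k}\,|x-y|^{-1/2}.$$
Also $|x-y|\ge\operatorname{dist}(x_1,\partial U_k)$. Integrating first in $y$, we find
$$
\Phi_{\omega_0}(u;\Omega)\le C\sum_{k\ge0}\lambda_k\sqrt{M_k}\int_{U_k}\operatorname{dist}(s,\partial U_k)^{-1/2}\,ds ,
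$$
with $C$ depending only on $N$ and $d$. The term $k=0$ is finite. For $k\ge1$ the $k$-th term equals
$$
\lambda_k\sqrt{M_k}\cdot2^k\cdot4\sqrt{r_k}=4\sqrt{2d}\;2^k\lambda_k\sqrt{M_{k-1}},
$$
and these terms are summable by (9). ∎

## 6. Proof of Theorem 4(b)

The lower bound is part (a). It remains to bound the $\Gamma$-upper limit at each $u\in BV(\Omega)$.

*Step 1: functions with finitely many values.* Let $v\in BV(\mathbb R^N)$ have compact support and take finitely many values. We show that
$$
\limsup_k\Phi_{\omega_k}(v;\Omega)\le K_N|Dv|(\overline\Omega). \tag{11}
$$
Let $\mathcal J$ be the finite set of positive differences of values of $v$. For $j\in\mathcal J$ and $h>0$, put
$$
a_j(h)=\frac1h\int_{S^{N-1}}\big|\{x\in\Omega:\ x+h\sigma\in\Omega,\ |v(x+h\sigma)-v(x)|=j\}\big|\,d\sigma .
$$
Polar coordinates and the substitution $t=j/h$ give
$$
\Phi_{\omega_k}(v;\Omega)=\int_0^\infty b(t)\,\frac{\omega_k(t)}{t^2}\,dt,\qquad b(t)=\sum_{j\in\mathcal J}j\,a_j(j/t).
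$$

By (8), almost every slice $v_{\sigma,z}$ agrees almost everywhere with a step function, and its number of jumps $n(\sigma,z)$ is integrable in $(\sigma,z)$. Write $a_j(h)$ as an integral over slices. The contribution of one slice is always at most $n(\sigma,z)$. For sufficiently small $h$, it is at most the number of jumps of size $j$ of that slice located in $\overline\Omega$.

Thus $b$ is bounded, and the reverse Fatou lemma gives
$$
\limsup_{t\to\infty}b(t)\le\int_{S^{N-1}}|D_\sigma v|(\overline\Omega)\,d\sigma=K_N|Dv|(\overline\Omega).
$$
Here we used (8) on $\mathbb R^N$ and on $\mathbb R^N\setminus\overline\Omega$.

Since $\Omega$ is bounded, $b$ vanishes on some interval $(0,T_0)$. For every $T>T_0$, the hypothesis gives
$$\int_{T_0}^T\frac{\omega_k(t)}{t^2}\,dt\to0,\qquad \int_T^\infty\frac{\omega_k(t)}{t^2}\,dt\to1.$$
This proves (11).

*Step 2: approximation.* Let $w\in C_c^\infty(\mathbb R^N)$ and $\varepsilon>0$. For $\theta\in(0,1)$ put $v_\theta=\varepsilon\lfloor w/\varepsilon+\theta\rfloor$. This function has compact support, takes finitely many values, and satisfies $|v_\theta-w|\le\varepsilon$.

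By the coarea formula, $v_\theta\in BV(\mathbb R^N)$ for almost every $\theta$, and
$$
\int_0^1|Dv_\theta|(\overline\Omega)\,d\theta\le\int_{\overline\Omega}|\nabla w|\,dx=\int_\Omega|\nabla w|\,dx .
$$
So some $v_\theta$ is admissible in Step 1 and satisfies $|Dv_\theta|(\overline\Omega)\le\int_\Omega|\nabla w|$.

Since $\Omega$ is bounded and Lipschitz, there are $w_m\in C_c^\infty(\mathbb R^N)$ with $w_m\to u$ in $L^1(\Omega)$ and $\int_\Omega|\nabla w_m|\to|Du|(\Omega)$. We therefore obtain admissible functions $v_m\to u$ in $L^1(\Omega)$ with
$$\limsup_m|Dv_m|(\overline\Omega)\le|Du|(\Omega).$$
The $\Gamma$-upper limit is lower semicontinuous. By (11), its value at $u$ is at most $K_N|Du|(\Omega)$. ∎
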